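\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,esint,enumitem}
\usepackage[a4paper,margin=20ex]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defin}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarkb}{Remark on irregular boundaries}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title[A characterization of $H^{s,p}$ regularity]{A characterization of $H^{s,p}$ regularity for nonlocal elliptic equations with measurable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

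\begin{abstract}
We characterize the measurable kernel coefficients for which weak solutions of nonlocal elliptic equations of order $2s$ inherit $H^{s,p}$ regularity from the data. For a given $p>2$, this happens if and only if all entire solutions of the blow-up equations with growth exponent less than $s$ lie in $W^{s,p}_{loc}$. It happens for every $p$ if and only if these solutions are constant, or equivalently, if scale invariant H\"older estimates of every order below $s$ hold. The H\"older criterion is valid up to the boundary of an arbitrary bounded open set. As applications, we answer a question of Nowak on global $H^{s,p}$ regularity and find the exact range of $p$ for coefficients that jump across an interface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Basic setting}
We ask which kernel coefficients $A$ admit an $H^{s,p}$ regularity theory for the problem
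\begin{equation}\label{eq}
L_Au+bu=\sum_{i=1}^mL_{D_i}g_i+f\ \text{ in }\Omega\cap U,\qquad u=0\ \text{ in }U\setminus\Omega .
\end{equation}
Here $s\in(0,1)$, $n>2s$, the sets $\Omega,U\subset\R^n$ are open, and $\Omega$ is bounded. The choice $U=\Omega$ gives the interior problem, with no boundary condition. The choice $U=\R^n$ gives the Dirichlet problem. The operator $L_A$ is the one associated with the form
\[
\E_A(u,\varphi)=\int_{\R^n}\int_{\R^n}A(x,y)\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\,dy\,dx .
\]
We use the notation of \cite{N1}. For $\lambda\ge1$, the class $\cL_0(\lambda)$ consists of the measurable symmetric $A$ with $\lambda^{-1}\le A\le\lambda$, and $\cL_1(\lambda)$ consists of those of the form $A(x,y)=a(x-y)$. The $D_i$ are bounded, measurable and symmetric. The $s$-gradient of $u:\R^n\to\R$ is
\[
\nabla^su(x)=\Big(\int_{\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dy\Big)^{1/2}.
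\]
We write $u\in H^{s,p}(V|\R^n)$ if $u,\nabla^su\in L^p(V)$, and $u\in H^{s,p}_{loc}(U|\R^n)$ if this holds for all open $V\Subset U$. The index $p=2$ is omitted. The space $H^s_0(V|\R^n)$ consists of the functions in $H^s(\R^n)$ that vanish a.e.\ outside $V$.

\begin{defin}
Let $p\in(2,\infty)$ and $p_\star=\frac{np}{n+sp}$. The data in \eqref{eq} are \emph{$p$-admissible} if
\[
b\in L^\infty(\Omega\cap V),\quad \nabla^sg_i\in L^p(\Omega\cap V),\quad f\in L^{p_\star}(\Omega\cap V)\qquad\text{for all }V\Subset U .
\]
A \emph{weak solution} is a function $u\in H^s_{loc}(U|\R^n)$ that vanishes a.e.\ in $U\setminus\Omega$ and satisfies
\[
\E_A(u,\varphi)+\int bu\varphi\,dx=\sum_{i=1}^m\E_{D_i}(g_i,\varphi)+\int f\varphi\,dx
\]
for all $\varphi\in H^s_0(\Omega|\R^n)$ with compact support in $U$. If $b=g_i=f=0$, we call $u$ \emph{$(A,\Omega)$-harmonic in $U$}; this term is also used for unbounded $\Omega$. We say that \emph{$H^{s,p}$ regularity holds in $U$} if every weak solution with $p$-admissible data belongs to $H^{s,p}_{loc}(U|\R^n)$.
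\end{defin}

\subsection{Some previous results}
Nowak \cite[Theorems 1.1 and 7.1]{N1} proved interior $H^{s,p}$ regularity for all $p\in(2,\infty)$ when $A\in\cL_1(\lambda)$, with $\max\{p_\star,2\}$ in place of $p_\star$. Interior Calder\'on--Zygmund estimates, often with additional differentiability, have since been obtained for coefficients that are locally close to translation invariant ones \cite{N2}, for H\"older continuous coefficients \cite{MSY}, and for coefficients with vanishing or small mean oscillation \cite{N3,N4,BK,LWZ}. These are sufficient conditions of a perturbative nature. For general $A\in\cL_0(\lambda)$ there is a small gain of integrability and of differentiability \cite{BR,KMS,ABES}, which is limited by the Meyers type example in \cite{BDKL}.

The closing remark of \cite{N1} asks whether $H^{s,p}$ regularity holds up to the boundary of a sufficiently smooth domain. The obstacle named there is that the method needs $C^{s+\gamma}$ estimates, which fail at the boundary. Global Sobolev estimates are known for pseudodifferential operators in sufficiently smooth domains \cite{Gr,AG}. Byun, Kim and Kumar \cite{BKK} estimate $u/\operatorname{dist}(\cdot,\partial\Omega)^s$ in $C^{1,\alpha}$ domains for right-hand sides in Lebesgue spaces. For the fractional Laplacian and such right-hand sides, Ma and Yang \cite{MY} found the optimal range of exponents in the class of Lipschitz domains.

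\subsection{Main results}
Our criteria involve blow-ups and scale invariant estimates. We write $v_{x,r}(y)=v(x+ry)$.

\begin{defin}
Let $x_j\to x_0$ and $r_j\to0$. Put $A_j(x,y)=A(x_j+r_jx,x_j+r_jy)$ and $\Omega_j=(\Omega-x_j)/r_j$. Suppose that $A_j\to A_\infty$ weakly-$*$ in $L^\infty(\R^{2n})$. Suppose also that $\Omega_\infty$ is an open set whose compact subsets lie in $\Omega_j$ for large $j$, and that every $z\notin\Omega_\infty$ is a limit of points $z_j\notin\Omega_j$. Then $(A_\infty,\Omega_\infty)$ is a \emph{tangent pair} at $x_0$.

A \emph{tangent solution} at $x_0$ is a function $w$ that is $(A_\infty,\Omega_\infty)$-harmonic in $\R^n$ for some such pair and has \emph{growth $\alpha$} for some $\alpha\in[0,s)$, meaning that
\[
\sup_{R\ge1}R^{-2\alpha}\fint_{B_R}w^2\,dx<\infty .
\]
\end{defin}

Every such sequence $(A_j,\Omega_j)$ has a convergent subsequence, and $A_\infty\in\cL_0(\lambda)$. If $x_0\in\Omega$, then $\Omega_\infty=\R^n$.

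\begin{defin}
Let $\omega$ be the probability measure with density proportional to $(1+|y|)^{-n-3s}$, and let $\|\cdot\|_\omega$ be the norm of $L^2(\omega)$. For open $V\Subset U$, let $\cS(V)$ be the set of all $v_{x,r}$ such that $B_r(x)\subset V$ and $v$ is $(A,\Omega)$-harmonic in $B_r(x)$. For $\mathcal Y=W^{t,p}$ or $\mathcal Y=C^\alpha$, we say that \emph{the $\mathcal Y$ estimate holds in $V$} if there is a constant $C$ with
\[
\|v\|_{\mathcal Y(B_{1/2})}\le C\|v\|_\omega\qquad\text{for all }v\in\cS(V).
\]
\end{defin}

Some of the boundary statements use the following density condition, which is void if $U=\Omega$: for every $V\Subset U$ there are $\vartheta,r_0>0$ such that
\begin{equation}\label{dens}
|B_r(z)\setminus\Omega|\ge\vartheta|B_r|\qquad\text{for all }z\in V\setminus\Omega,\ 0<r\le r_0 .
\end{equation}

\begin{thm}\label{T1}
\emph{($H^{s,p}$ regularity for a given exponent)}\newline
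Let $A\in\cL_0(\lambda)$ and $p\in(2,\infty)$. Assume that $U=\Omega$, or more generally that \eqref{dens} holds. Then the following are equivalent.
\begin{enumerate}
\item $H^{s,p}$ regularity holds in $U$.
\item Every tangent solution at a point of $U$ belongs to $W^{s,p}_{loc}(\R^n)$.
\item The $W^{s,p}$ estimate holds in every $V\Subset U$.
\item For every $V\Subset U$ there is $t\in(s,1)$ such that the $W^{t,p}$ estimate holds in $V$.
\end{enumerate}
\end{thm}

Condition (ii) is purely qualitative. It asks for no estimate and for no uniformity among the tangent pairs.

\begin{thm}\label{T2}
\emph{($H^{s,p}$ regularity for all exponents)}\newline
Let $A\in\cL_0(\lambda)$ and let $\Omega$ be any bounded open set. Then the following are equivalent.
\begin{enumerate}
\item $H^{s,p}$ regularity holds in $U$ for every $p\in(2,\infty)$.
\item The $C^\alpha$ estimate holds in $V$ for all $\alpha\in(0,s)$ and all $V\Subset U$.
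\end{enumerate}
If $U=\Omega$, or if \eqref{dens} holds, they are also equivalent to:
\begin{enumerate}[start=3]
\item Every tangent solution at a point of $U$ is constant.
\end{enumerate}
\end{thm}

\begin{remark}
If $A$ is translation invariant or has vanishing mean oscillation, then every $A_\infty$ is translation invariant, and Lemma \ref{invariance} gives (iii) for $U=\Omega$. Thus Theorem \ref{T2} contains \cite[Theorem 1.1]{N1}. Conversely, our proof of necessity uses only $b=0$, $m=1$, $D_1=1$ and $f=g_1\in H^{s,p}(\R^n)$, and only the conclusion $u\in W^{s,p}_{loc}$. So Theorem \ref{T1} describes exactly the pairs $(A,p)$ for which the conclusion of \cite[Theorem 1.1]{N1} is true.
\end{remark}

Our first application answers the question from \cite{N1}. We call $\Omega$ \emph{exterior $\delta$-flat} if there is $r_0>0$ such that for all $z\in\partial\Omega$ and $r\le r_0$ there is a unit vector $\nu$ with
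\[
\Omega\cap B_r(z)\subset\{y:(y-z)\cdot\nu>-\delta r\}.
\]
This is a one-sided form of Reifenberg flatness. Bounded $C^1$ domains and convex domains satisfy it for every $\delta>0$.

\begin{thm}\label{T3}
\emph{(Global $H^{s,p}$ regularity in bounded domains)}\newline
For $p\in(2,\infty)$ there is $\delta=\delta(n,s,\lambda,p)>0$ with the following property. Let $\Omega$ be bounded and exterior $\delta$-flat. Let $A\in\cL_1(\lambda)$, or more generally let $A\in\cL_0(\lambda)$ be such that $A_\infty\in\cL_1(\lambda)$ for all tangent pairs at points of $\overline\Omega$. Suppose that $b\in L^\infty(\Omega)$, $f\in L^{p_\star}(\Omega)$ and $g_i,h\in H^{s,p}(\Omega|\R^n)$. If $u\in h+H^s_0(\Omega|\R^n)$ satisfies
\[
L_Au+bu=\sum_{i=1}^mL_{D_i}g_i+f
\]
against all test functions in $H^s_0(\Omega|\R^n)$, then $u-h\in H^{s,p}(\R^n)$.

Moreover, for $q\in[p',p]$ and $F\in H^{-s}(\R^n)\cap H^{-s,q}(\R^n)$, the solution $u\in H_0^s(\Omega|\R^n)$ of $L_Au=F$ satisfies $\|u\|_{H^{s,q}(\R^n)}\le C\|F\|_{H^{-s,q}(\R^n)}$, with $C$ independent of $F$.
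\end{thm}

In $C^1$ or convex domains the last estimate therefore holds for all $q\in(1,\infty)$. In general Lipschitz domains it can fail for large $q$ even if $A\equiv1$, see \cite{MY}.

Our second application concerns coefficients with jumps of arbitrary size. Put
\[
\kappa_s=\frac{2\Gamma(1+s)^2}{\Gamma(1+2s)},\qquad S(z)=\frac{\sin\pi(s-z)}{\sin\pi s},\qquad T(z)=\frac{\Gamma(2s)}{\Gamma(1+z)\Gamma(2s-z)} .
\]

\begin{thm}\label{T4}
\emph{(The exact range for two-phase coefficients)}\newline
Let $\Sigma_+$ be an open set of class $C^1$ whose boundary meets $\Omega$, and let $\Sigma_-=\R^n\setminus\Sigma_+$. Given constants $a_\pm>0$, let $A=a_\pm$ on $\Sigma_\pm\times\Sigma_\pm$ and $A=1$ elsewhere. Put $P_\pm=a_\pm S+(1-a_\pm)T$.
\begin{enumerate}
\item If $(a_+-1)(a_--1)\le\kappa_s^2$, then $H^{s,p}$ regularity holds in $\Omega$ for all $p\in(2,\infty)$.
\item Otherwise the equation $P_+(z)P_-(z)=1$ has exactly one root $z_*$ in $(\max\{0,2s-1\},s)$, and $H^{s,p}$ regularity holds in $\Omega$ if and only if $p<1/(s-z_*)$.
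\end{enumerate}
\end{thm}

\subsection{The approach and its relation to the second-order theory}
For second-order equations in divergence form, Shen \cite{Sh1} showed that $W^{1,p}$ estimates are equivalent to weak reverse H\"older inequalities for gradients of solutions, building on Caffarelli and Peral \cite{CP}. Section 6 follows this scheme, with $\nabla^s$ in place of the gradient as in \cite{N1}.

The main new step is the implication (ii)$\Rightarrow$(iv) in Theorem \ref{T1}. It uses two nonlocal phenomena. First, solutions are stable under weak-$*$ convergence of the coefficients, cf.\ \cite{BE}. Second, solutions gain differentiability in $L^2$, as discovered by Kuusi, Mingione and Sire \cite{KMS}. We prove the versions of both facts that we need. By the gain in $L^2$, only cubes along which the oscillation decays more slowly than some power $r^\alpha$, $\alpha<s$, matter for the $L^p$ norm. On those cubes we blow up, and a stopping time argument turns the qualitative information on the limit into geometric decay.

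Proving regularity by compactness and Liouville theorems is a well-known strategy, see \cite{AL,RS}. The combination of a gain in $L^2$ with a H\"older bound is familiar from Lipschitz domains \cite{JK,MY}.

\subsection{Some notation}
We write $B_r=B_r(0)$, $p'=p/(p-1)$, and $\overline v_B$ for the mean of $v$ over $B$. The Gagliardo seminorm is $[\,\cdot\,]_{W^{t,p}}$. The operator $L_1$, corresponding to $A\equiv1$, is a positive multiple of $(-\Delta)^s$. Constants $C$ may change from line to line. Finally,
\[
E(v)=\min_{c\in\R}\|v-c\|_\omega=\Big\|v-\int v\,d\omega\Big\|_\omega .
\]

\section{Some tools from real analysis}

We use the following special case of \cite[Theorem 4.2.3]{Sh2}.

\begin{thm}\label{shen}
Let $2<p<q$, let $B_0$ be a ball, $F\in L^2(4B_0)$ and $G\in L^p(4B_0)$. Suppose that for every ball $B$ with $4B\subset4B_0$ we have $|F|\le|F_B|+|R_B|$ on $2B$, where
\[
\fint_{2B}F_B^2\le C\fint_{4B}G^2,\qquad\Big(\fint_{2B}|R_B|^q\Big)^{2/q}\le C\fint_{4B}(F^2+G^2),
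\]
with $C$ independent of $B$. Then $F\in L^p(B_0)$.
\end{thm}

Comparing densities gives
\begin{equation}\label{zoom}
\|v_{x,r}\|_\omega\le Cr^{-n/2}\|v\|_\omega,\qquad E(v_{x,r})\le Cr^{-n/2}E(v)\qquad(|x|\le1,\ 0<r\le1).
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{gather}
\int_{|y|\ge R}\frac{|v(y)|\,dy}{(1+|y|)^{n+2s}}\le C(1+R)^{-s/2}\|v\|_\omega\qquad(R\ge0),\label{tail}\\
E(v)^2\le C\int_{\R^n}\frac{(v(y)-\overline v_{B_{1/8}})^2}{(1+|y|)^{n+2s}}\,dy\le C\int_{B_{1/8}}|\nabla^sv|^2\,dx.\label{poinc}
\end{gather}
For fixed $x$, a function $w$ has growth $\alpha\in[0,s)$ if and only if $\|w_{x,R}\|_\omega\le CR^\alpha$ for all $R\ge1$.

Let $Q_0$ be a cube of diameter $1/12$ centered at the origin. Let $\D_k(Q)$ be the set of the $2^{nk}$ dyadic descendants of generation $k$ of a cube $Q$, and let $\D_k=\D_k(Q_0)$. For $Q\in\D_k$ with center $x_Q$, put $r_Q=2^{-k}$ and $B_Q=B_{r_Q}(x_Q)$. Note that $Q'\subset Q$ implies $B_{Q'}\subset B_Q$. If $\Phi$ is a function of cubes, $\langle\Phi\rangle_{Q,k}$ denotes its mean over $\D_k(Q)$. For $v\in L^2(\omega)$ and $p\ge2$ put
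\[
X_v(Q)=r_Q^{-s}E(v_{x_Q,r_Q}),\qquad o_v(Q)=\Big(\fint_{B_Q}(v-\overline v_{B_Q})^2\Big)^{1/2},
\]
\[
M_{k,p}(v)=\langle X_v^p\rangle_{Q_0,k},\qquad m_{k,p}(v)=2^{ksp}\langle o_v^p\rangle_{Q_0,k}.
\]
Then $M_{0,p}(v)=E(v)^p$ and $m_{k,p}(v)\le CM_{k,p}(v)\le C_kE(v)^p$.

\begin{lem}\label{dyadic}
Let $p\ge2$ and $v\in L^2(\omega)$.
\begin{enumerate}
\item $M_{k,p}(v)\le C\sum_{j=0}^k2^{-s(k-j)/2}m_{j,p}(v)+C2^{-sk/2}E(v)^p$.
\item $\sum_{k\ge0}m_{k,p}(v)\le C[v]_{W^{s,p}(B_{1/8})}^p+CE(v)^p$.
\item If $\mu>0$ and $0<t<\min\{1,s+\mu/p\}$, then $[v]^p_{W^{t,p}(Q_0)}\le C\sup_k2^{\mu k}m_{k,p}(v)$.
\end{enumerate}
The constants depend only on $n,s,p$, and in \textup{(iii)} also on $\mu,t$.
\end{lem}

\begin{proof}
(i) Let $Q=Q^k\subset\dots\subset Q^0=Q_0$ be the ancestors of $Q\in\D_k$. Put $B^j=B_{Q^j}$, $B^{k+1}=\emptyset$, $c_j=\overline v_{B^j}$ and $o_j=o_v(Q^j)$. Then $|c_j-c_k|\le C(o_j+\dots+o_k)$ and $\|v-c_0\|_\omega\le CE(v)$. The number $\|v_{x_Q,r_Q}-c_k\|_\omega$ is the $L^2$ norm of $v-c_k$ with respect to the density
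\[
C2^{-3sk}(2^{-k}+|y-x_Q|)^{-n-3s}.
\]
This density is at most $C2^{-3s(k-j)}|B^j|^{-1}$ on $B^j\setminus B^{j+1}$, and at most $C2^{-3sk}(1+|y|)^{-n-3s}$ outside $B_1$. The triangle inequality yields
\[
X_v(Q)\le C\sum_{j=0}^k2^{-s(k-j)/2}\,2^{js}o_j+C2^{-sk/2}E(v).
\]
Now apply Jensen's inequality and average over $Q$.

(ii) For $k\ge4$ the balls $B_Q$, $Q\in\D_k$, lie in $B_{1/8}$ and have bounded overlap. Hence
\[
m_{k,p}(v)\le C2^{k(n+sp)}\iint_{\{x,y\in B_{1/8},\ |x-y|<2^{1-k}\}}|v(x)-v(y)|^p\,dy\,dx .
\]
Sum over $k\ge4$. The remaining terms are bounded by $CE(v)^p$.

(iii) Let $Q^j(x)\in\D_j$ contain $x$ and put $o_j(x)=o_v(Q^j(x))$, so that $\|o_j\|_{L^p(Q_0)}^p=|Q_0|2^{-jsp}m_{j,p}(v)$. Let $x,y\in Q_0$ be Lebesgue points with $2^{-k-1}<12|x-y|\le2^{-k}$. Then $B_{Q^{k+1}(y)}\subset B_{Q^k(x)}$, and telescoping gives $|v(x)-v(y)|\le C\sum_{j\ge k}(o_j(x)+o_j(y))$. Therefore
\[
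[v]_{W^{t,p}(Q_0)}^p\le C\sum_{k\ge0}2^{ktp}\Big(\sum_{j\ge k}\|o_j\|_{L^p(Q_0)}\Big)^p,
\]
and the claim follows.
\end{proof}

\begin{lem}\label{stop}
Let $L\ge1$, $K\in\mathbb N$, and let $\Phi\ge0$ be a function on $\bigcup_k\D_k$ with $\Phi(Q')\le L\Phi(Q)$ for $Q'\in\D_1(Q)$. Suppose that for every $Q$ of generation at least $K$ there is $k\in\{1,\dots,K\}$ with $\langle\Phi\rangle_{Q,k}\le\frac12\Phi(Q)$. Then
\[
\langle\Phi\rangle_{Q_0,l}\le C(L,K)\,2^{-l/K}\Phi(Q_0)\qquad\text{for all }l\ge0.
\]
\end{lem}

\begin{proof}
It suffices to show that $\langle\Phi\rangle_{Q,l}\le2L^K2^{-l/K}\Phi(Q)$ for all $Q$ of generation at least $K$. This is clear for $l\le K$. For $l>K$, take the number $k$ belonging to $Q$ and use induction on $l$:
\[
\langle\Phi\rangle_{Q,l}\le2L^K2^{-(l-k)/K}\langle\Phi\rangle_{Q,k}\le2L^K2^{-l/K}\Phi(Q).\qedhere
\]
\end{proof}

\section{Fractional Sobolev spaces}

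Besides the Sobolev, Morrey, Poincar\'e and Rellich theorems for $W^{t,p}$ on balls, we use the following standard facts, see \cite{St1}, \cite[Chapter V]{St2} and \cite[Section 3]{N1}. Let $2\le p<\infty$.

\begin{enumerate}[label=(S\arabic*)]
\item A function $u$ lies in $H^{s,p}(\R^n)$ if and only if $u,\nabla^su\in L^p(\R^n)$, with equivalent norms. Moreover, $H^{s,p}_{loc}(U|\R^n)\subset H^{s,p}_{loc}(U)\subset W^{s,p}_{loc}(U)$.
\item The operator $1+L_1:H^{s,p}(\R^n)\to H^{-s,p}(\R^n)$ is an isomorphism, and $L^{p_\star}(\R^n)\subset H^{-s,p}(\R^n)$. For bounded $V$ we have $H^s_0(V|\R^n)\hookrightarrow H^{s,p'}(\R^n)$, and $\langle L_1g,\varphi\rangle=\E_1(g,\varphi)$ for $g\in H^{s,p}(\R^n)$ and $\varphi\in H_0^s(V|\R^n)$.
\item If $\varphi\in H^{s,p'}(\R^n)$ and $1/\sigma=1/p'-s/n$, then
\[
\|\varphi\|_{L^\sigma}+\sup_{h\ne0}|h|^{-s}\|\varphi(\cdot+h)-\varphi\|_{L^{p'}}\le C\|(-\Delta)^{s/2}\varphi\|_{L^{p'}}.
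\]
\end{enumerate}

\begin{lem}\label{density}
Let $O$ be a bounded open set with $|B_r(z)\setminus O|\ge\vartheta|B_r|$ for some $\vartheta>0$, all $z\notin O$ and all $r>0$. Then $C_c^\infty(O)$ is dense in $H_0^s(O|\R^n)$.
\end{lem}

\begin{proof}
Let $w\in H^s_0(O|\R^n)$ and $d=\operatorname{dist}(\cdot,\R^n\setminus O)$. Integrating only over $B_{2d(x)}(x)\setminus O$ in the definition of $\nabla^sw(x)$ shows that $|w|\le Cd^s\nabla^sw$ in $O$. The functions $\chi_r=\min\{1,(d/r-1)_+\}$ satisfy $\nabla^s\chi_r\le Cd^{-s}$ in $O$. Thus $\nabla^s(\chi_rw)\le\nabla^sw+|w|\nabla^s\chi_r\le C\nabla^sw$, and $\chi_rw\to w$ weakly in $H^s(\R^n)$ as $r\to0$. By mollification, each $\chi_rw$ lies in the closure of $C_c^\infty(O)$, which is weakly closed.
\end{proof}

\section{Some preliminary regularity results}

Throughout Sections 4--6 we assume that $A\in\cL_0(\lambda)$. If $v\in\cS(V)$ and $B_r(x)\subset B_1$, then $v_{x,r}\in\cS(V)$. By \eqref{zoom} and a finite covering, the ball $B_{1/2}$ in the definition of the $W^{t,p}$ and $C^\alpha$ estimates can therefore be replaced by any fixed $B_\theta$, $0<\theta<1$. We use this without further comment.

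\subsection{Localization}
Fix $\eta\in C_c^\infty(B_{1/4})$ with $\eta=1$ on $B_{1/8}$, and put
\[
\mathcal C_v(\varphi)=\int_{\R^n}\int_{\R^n}A(x,y)\frac{(\eta(x)-\eta(y))(v(y)\varphi(x)-v(x)\varphi(y))}{|x-y|^{n+2s}}\,dy\,dx .
\]
Expanding the products gives $\mathcal C_v(\varphi)=\E_A(\eta v,\varphi)-\E_A(v,\eta\varphi)$. So if $v$ is $(A,\Omega)$-harmonic in $B_1$, then
\begin{equation}\label{comm}
\E_A(\eta v,\varphi)=\mathcal C_v(\varphi)\qquad\text{for all }\varphi\in H_0^s(\Omega|\R^n).
\end{equation}

\begin{lem}\label{cacc}
\leavevmode
\begin{enumerate}
\item The $W^{s,2}$ estimate always holds, with a constant depending only on $n,s,\lambda$.
\item If $2\le\rho\le q<\infty$ and $1/\rho-1/q<s/n$, then for all $\varphi\in H^{s,q'}(\R^n)$,
\[
|\mathcal C_v(\varphi)|\le C\big(\|v\|_{W^{s,\rho}(B_{1/2})}+\|v\|_\omega\big)\|(-\Delta)^{s/2}\varphi\|_{L^{q'}},\qquad C=C(n,s,\lambda,\rho,q).
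\]
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{tail}, the part of $\mathcal C_v(\varphi)$ coming from outside $B_{1/2}\times B_{1/2}$ is at most
\begin{equation}\label{far}
C\|v\|_\omega\int_{\R^n}|\varphi(y)|(1+|y|)^{-n-2s}\,dy.
\end{equation}
For (i), take $\varphi=\eta v$ in \eqref{comm}. The numerator in $\mathcal C_v$ becomes $(\eta(x)-\eta(y))^2v(x)v(y)$, so $\E_A(\eta v,\eta v)\le C\|v\|_\omega^2$.

For (ii), write $v(y)\varphi(x)-v(x)\varphi(y)=v(y)(\varphi(x)-\varphi(y))-\varphi(y)(v(x)-v(y))$. By H\"older's inequality, the part coming from $B_{1/2}\times B_{1/2}$ is at most
\[
C\|v\|_{L^q(B_{1/2})}\int_{B_1}\frac{\|\varphi(\cdot+h)-\varphi\|_{L^{q'}}}{|h|^{n+2s-1}}\,dh+C[v]_{W^{s,\rho}(B_{1/2})}\|\varphi\|_{L^{\rho'}(B_{1/2})}.
\]
We have $W^{s,\rho}(B_{1/2})\hookrightarrow L^q(B_{1/2})$ and $1/q'-s/n<1/\rho'$. Hence (S3) bounds both this expression and \eqref{far} as required.
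\end{proof}

\subsection{Subtracting constants}
Near the boundary, subtracting a constant destroys harmonicity. As a substitute we use the following property of $V$.

\begin{enumerate}[label=(Z)]
\item There is $C_Z$ such that $\|v_{x,r}\|_\omega\le C_ZE(v_{x,r})$ whenever $v$ is $(A,\Omega)$-harmonic in $B_r(x)\subset V$ and $|B_{r/4}(x)\setminus\Omega|>0$.
\end{enumerate}

\begin{lem}\label{Z}
\leavevmode
\begin{enumerate}
\item Condition \eqref{dens} implies \textup{(Z)}, with $C_Z$ depending only on $n,s,\vartheta$ and $\operatorname{diam}V/r_0$.
\item The $C^\alpha$ estimate in $V$, for any one $\alpha>0$, implies \textup{(Z)}.
\item If \textup{(Z)} and the $W^{t,p}$ estimate hold in $V$, then $[v]_{W^{t,p}(B_{1/8})}\le CE(v)$ for all $v\in\cS(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v\in\cS(V)$ come from the ball $B_r(x)$, and let $c=\int v\,d\omega$. Then $\|v\|_\omega\le|c|+E(v)$. In (i) and (ii) we assume $|B_{r/4}(x)\setminus\Omega|>0$ and have to show that $|c|\le CE(v)$.

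(i) By \eqref{dens}, $\omega(\{v=0\})$ is bounded from below, and $c^2\omega(\{v=0\})\le E(v)^2$.

(ii) The continuous representative of $v$ vanishes at some $z\in B_{1/4}$. For $\theta<1/4$,
\[
|c|\le\sup_{B_\theta(z)}|v|+\fint_{B_\theta(z)}|v-c|\le C\theta^\alpha(|c|+E(v))+C\theta^{-n/2}E(v).
\]
Choose $\theta$ with $C\theta^\alpha\le1/2$.

(iii) If $|B_{r/4}(x)\setminus\Omega|>0$, apply (Z). Otherwise $(v-c)_{0,1/4}\in\cS(V)$. In that case apply the $W^{t,p}$ estimate to this function and use \eqref{zoom}.
\end{proof}

\subsection{Decay in $L^2$}
The next lemma is a version of the gain of differentiability from \cite{KMS} that is valid up to the boundary.

\begin{lem}\label{L2}
Assume \textup{(Z)} in $V$. There are $\varepsilon\in(0,\frac14\min\{s,1-s\})$ and $C$, depending only on $n,s,\lambda,C_Z$, such that
\begin{equation}\label{L2decay}
\langle X_v^2\rangle_{Q,k}\le C2^{-2\varepsilon k}X_v(Q)^2
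\end{equation}
for all $v\in\cS(V)$, all dyadic $Q\subset Q_0$ and all $k\ge0$. In particular, the $W^{s+\varepsilon/2,2}$ estimate holds in $V$.
\end{lem}

\begin{proof}
Lemmas \ref{dyadic}(i),(ii), \ref{cacc}(i) and \ref{Z}(iii) give $\sum_kM_{k,2}(v)\le C_1E(v)^2$ for all $v\in\cS(V)$. Applied to $v_{x_Q,r_Q}$, this reads $\sum_k\langle X_v^2\rangle_{Q,k}\le C_1X_v(Q)^2$. So for $K=\lceil2C_1\rceil$, one of the terms with $1\le k\le K$ is at most $\frac12X_v(Q)^2$. By \eqref{zoom}, Lemma \ref{stop} applies to $\Phi=X_v^2$. This proves \eqref{L2decay} for $Q_0$, and by rescaling for every $Q$. The last claim follows from Lemma \ref{dyadic}(iii).
\end{proof}

\section{Tangent solutions}

In this section we assume \eqref{dens}.

\subsection{Compactness and approximation}
Let $(A_j,\Omega_j)$ converge to a tangent pair $(A_\infty,\Omega_\infty)$ at a point of $U$. Compact subsets of $\Omega_\infty$ eventually lie in $\Omega_j$, so $|B_r(z)\setminus\Omega_\infty|\ge\vartheta|B_r|$ for all $z\notin\Omega_\infty$ and $r>0$. Hence Lemma \ref{density} applies to $\Omega_\infty\cap B_R$ for every $R$.

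\begin{lem}\label{compact}
Let $w_j$ be $(A_j,\Omega_j)$-harmonic in $B_R$ and bounded in $L^2(\omega)$, and let $w_j\to w$ in $L^2_{loc}(\R^n)$. Then $w\in H^s_{loc}(B_R)$, $w=0$ a.e.\ in $B_R\setminus\Omega_\infty$, and $\E_{A_\infty}(w,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega_\infty\cap B_R)$.
\end{lem}

\begin{proof}
By Lemma \ref{cacc}(i), the $w_j$ are bounded in $H^s_{loc}(B_R)$. Let $z\in B_R\setminus\Omega_\infty$ be a Lebesgue point of $w$, and let $z_j\notin\Omega_j$ tend to $z$. For small $r$,
\[
\fint_{B_r(z)}|w-w(z)|=\lim_{j\to\infty}\fint_{B_r(z_j)}|w_j-w(z)|\ge\vartheta|w(z)|.
\]
Thus $w(z)=0$. Next, the functions
\[
(w_j(x)-w_j(y))(\varphi(x)-\varphi(y))|x-y|^{-n-2s}
\]
converge strongly in $L^1(\R^{2n})$. Indeed, for small $\tau$ their $L^1$ norms on $\{|x-y|<\tau\}$ are at most $C\tau^{1-s}$, and on the complement they converge by \eqref{tail} and the convergence in $L^2_{loc}$. Since $A_j\to A_\infty$ weakly-$*$, we get $\E_{A_\infty}(w,\varphi)=\lim\E_{A_j}(w_j,\varphi)=0$.
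\end{proof}

\begin{lem}\label{approx}
Let $w$ be $(A_\infty,\Omega_\infty)$-harmonic in $\R^n$ and let $R>0$. Along a subsequence, there are $(A_j,\Omega_j)$-harmonic functions $w_j$ in $B_R$ with $w_j-w\to0$ in $L^2(\R^n)$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(B_{2R})$ equal $1$ on $B_R$. By Lemma \ref{density} and a diagonal argument, there are $\psi_j\in C_c^\infty(\Omega_j)$ with $\psi_j\to\chi w$ in $H^s(\R^n)$. Put $h_j=\psi_j+(1-\chi)w$. Let $e_j\in H_0^s(\Omega_j\cap B_R|\R^n)$ solve $\E_{A_j}(e_j,\varphi)=\E_{A_j}(h_j,\varphi)$ for all $\varphi$ in that space. Then $w_j=h_j-e_j$ is $(A_j,\Omega_j)$-harmonic in $B_R$.

The $e_j$ are bounded in $H_0^s(B_R|\R^n)$, so a subsequence converges in $L^2(\R^n)$ to some $e\in H_0^s(B_R|\R^n)$. Lemma \ref{compact} applies with limit $w-e$. Hence $e\in H_0^s(\Omega_\infty\cap B_R|\R^n)$ and $\E_{A_\infty}(e,\varphi)=0$ for all $\varphi\in C_c^\infty(\Omega_\infty\cap B_R)$. By Lemma \ref{density}, $e=0$.
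\end{proof}

\subsection{A blow-up argument}

\begin{prop}\label{blowup}
Let $p>2$ and $V\Subset U$, and let $\varepsilon$ be given by Lemmas \ref{Z}\textup{(i)} and \ref{L2}. Put
\[
\gamma=\min\Big\{\frac{\varepsilon}{p-2},\frac s2\Big\},\qquad\alpha=s-\gamma.
\]
Suppose that every tangent solution of growth $\alpha$ at a point of $\overline V$ lies in $W^{s,p}_{loc}(\R^n)$. Then the $W^{t,p}$ estimate holds in $V$ for some $t\in(s,1)$.
\end{prop}

\begin{proof}
For nonconstant $v\in\cS(V)$ define
\[
Y_v(Q)=\max_{Q\subset P\subset Q_0}(r_P/r_Q)^\gamma X_v(P),\qquad\Phi_v=X_v^2\,Y_v^{p-2},
\]
where $P$ runs over dyadic cubes. Then $\Phi_v\ge X_v^p>0$ and $\Phi_v(Q_0)=E(v)^p$. By \eqref{zoom}, $\Phi_v(Q')\le L\Phi_v(Q)$ for $Q'\in\D_1(Q)$, with $L$ independent of $v$. We claim that the remaining hypothesis of Lemma \ref{stop} holds with some $K$ independent of $v$. This gives $M_{l,p}(v)\le C2^{-l/K}E(v)^p$, and the proposition then follows from Lemma \ref{dyadic}(iii) and the Poincar\'e inequality.

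\emph{Step 1: an inequality for $\Phi_v$.}
Let $Q'\in\D_k(Q)$, and let $P_j\in\D_j(Q)$ contain $Q'$. Since $\gamma(p-2)\le\varepsilon$,
\[
Y_v(Q')^{p-2}\le2^{\varepsilon k}Y_v(Q)^{p-2}+\sum_{j=1}^k2^{\varepsilon(k-j)}X_v(P_j)^{p-2}.
\]
Multiply by $X_v(Q')^2$ and average over $Q'$. Using \eqref{L2decay} on $Q$ and on each $P_j$, we get
\[
\langle\Phi_v\rangle_{Q,k}\le C2^{-\varepsilon k}\Phi_v(Q)+C\sum_{j=1}^k2^{-\varepsilon(k-j)}\langle X_v^p\rangle_{Q,j}.
\]
Put $w=v_{x_Q,r_Q}/E(v_{x_Q,r_Q})$ and $\theta=X_v(Q)/Y_v(Q)\in(0,1]$. Then $E(w)=1$ and $\langle X_v^p\rangle_{Q,j}=\theta^{p-2}\Phi_v(Q)M_{j,p}(w)$. Since $\varepsilon\le s/4$, Lemma \ref{dyadic}(i) gives
\begin{equation}\label{key}
\frac{\langle\Phi_v\rangle_{Q,k}}{\Phi_v(Q)}\le C_12^{-\varepsilon k}+C_1\theta^{p-2}\sum_{j=0}^k2^{-\varepsilon(k-j)}m_{j,p}(w).
\end{equation}

\emph{Step 2: growth control.}
Suppose that the claim fails for every $K=i\in\mathbb N$. By \eqref{key} there are then $v_i\in\cS(V)$ and cubes $Q_i$ of generation at least $i$ such that the corresponding $w_i,\theta_i$ satisfy
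\begin{equation}\label{contra}
\frac12\le C_12^{-\varepsilon k}+C_1\theta_i^{p-2}\sum_{j=0}^k2^{-\varepsilon(k-j)}m_{j,p}(w_i)\qquad(1\le k\le i).
\end{equation}
We have $m_{j,p}(w_i)\le C_j$. Fixing one $k$ with $C_12^{-\varepsilon k}\le1/4$, we see that $\theta_i$ is bounded away from zero. So $X_{v_i}(P)\le C(r_P/r_{Q_i})^{-\gamma}X_{v_i}(Q_i)$ for every ancestor $P$ of $Q_i$. By \eqref{zoom}, this gives
\begin{equation}\label{growth}
E\big((w_i)_{0,R}\big)\le CR^\alpha\qquad(1\le R\le2^i).
\end{equation}

\emph{Step 3: passage to the limit.}
The function $w_i$ is $(A_i,\Omega_i)$-harmonic in $B_{2^{i-1}}$, where $(A_i,\Omega_i)$ is the rescaling of $(A,\Omega)$ at a point of $V$ and at a scale at most $2^{-i}\operatorname{diam}V$. Along a subsequence, these pairs converge to a tangent pair $(A_\infty,\Omega_\infty)$ at a point of $\overline V$.

We may assume that $\|w_i\|_\omega$ is bounded. If $\Omega_\infty\ne\R^n$, this follows from $E(w_i)=1$, because \eqref{dens} bounds $\omega(\{w_i=0\})$ from below for large $i$. If $\Omega_\infty=\R^n$, we subtract $\int w_i\,d\omega$ from $w_i$. This does not affect \eqref{contra} or \eqref{growth}, and $w_i$ remains harmonic in any fixed ball for large $i$.

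By \eqref{zoom} and \eqref{growth}, the $\omega$-means of $(w_i)_{0,2^{l-1}}$ and $(w_i)_{0,2^l}$ differ by at most $C2^{l\alpha}$ for $1\le l\le i$. Hence $\|(w_i)_{0,R}\|_\omega\le CR^\alpha$ for $1\le R\le2^i$. By Lemma \ref{cacc}(i) and Rellich's theorem, a subsequence converges in $L^2_{loc}(\R^n)$ to a function $w\in H^s_{loc}(\R^n)$ of growth $\alpha$. As $\alpha<s$, we have $w\in H^s_{loc}(\R^n|\R^n)$. Lemmas \ref{compact} and \ref{density} show that $w$ is a tangent solution.

By assumption $w\in W^{s,p}_{loc}(\R^n)$, so $m_{j,p}(w)\to0$ as $j\to\infty$ by Lemma \ref{dyadic}(ii). Each $m_{j,p}$ is continuous under convergence in $L^2(B_1)$. Letting first $i\to\infty$ and then $k\to\infty$ in \eqref{contra}, we obtain $1/2\le0$, a contradiction.
\end{proof}

\section{Higher integrability of $\nabla^su$}

The density condition is not assumed in this section.

\subsection{A sufficient condition}

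\begin{prop}\label{suff}
Let $p>2$. Suppose that every point of $U$ has a neighborhood $V\Subset U$ in which \textup{(Z)} and the $W^{t,p}$ estimate hold, for some $t\in(s,1)$. Then $H^{s,\tilde p}$ regularity holds in $U$ for all $\tilde p\in(2,p]$.
\end{prop}

\begin{proof}
Fix such a $V$. Choose $\tau\in(s,t)$ and $q>p$ with $W^{t,p}(B_{1/8})\hookrightarrow W^{\tau,q}(B_{1/8})$.

\emph{Step 1: a reverse H\"older inequality.}
Let $v\in\cS(V)$ and $c=\overline v_{B_{1/8}}$. For $x\in B_{1/16}$, split the integral defining $\nabla^sv(x)$ into $B_{1/8}$ and its complement. Since $\tau>s$, H\"older's inequality and \eqref{poinc} give
\[
\nabla^sv(x)\le C\Big(\int_{B_{1/8}}\frac{|v(x)-v(y)|^q}{|x-y|^{n+\tau q}}\,dy\Big)^{1/q}+C|v(x)-c|+C\|\nabla^sv\|_{L^2(B_{1/8})}.
\]
By Lemma \ref{Z}(iii) and \eqref{poinc},
\[
\|v-c\|_{W^{\tau,q}(B_{1/8})}\le C[v]_{W^{t,p}(B_{1/8})}\le CE(v)\le C\|\nabla^sv\|_{L^2(B_{1/8})}.
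\]
Thus $\|\nabla^sv\|_{L^q(B_{1/16})}\le C\|\nabla^sv\|_{L^2(B_{1/8})}$. Applying this to finitely many functions $v_{z,1/2}$, we obtain
\begin{equation}\label{RH}
\|\nabla^sv\|_{L^q(B_{1/2})}\le C\|\nabla^sv\|_{L^2(B_1)}.
\end{equation}

\emph{Step 2: the case $b=0$ and $f\in L^{\tilde p}(\Omega\cap V)$.}
Let $u$ be a weak solution. Put $G=|f|+\sum_i\nabla^sg_i$ in $\Omega\cap V$ and $G=0$ elsewhere. For a ball $B$ with $4B\Subset V$, let $w\in H_0^s(\Omega\cap4B|\R^n)$ solve $\E_A(w,\varphi)=\E_A(u,\varphi)$ for all $\varphi$ in that space. Then
\[
\lambda^{-1}\|\nabla^sw\|_{L^2(\R^n)}^2\le\sum_i\E_{D_i}(g_i,w)+\int fw\,dx\le C\|G\|_{L^2(4B)}\|\nabla^sw\|_{L^2(\R^n)},
\]
with $C$ independent of $B$. The function $u-w$ is $(A,\Omega)$-harmonic in $4B$. By \eqref{RH}, Theorem \ref{shen} applies with $F=\nabla^su$, $F_B=\nabla^sw$ and $R_B=\nabla^s(u-w)$. Hence $\nabla^su\in L^{\tilde p}_{loc}(V)$. On any ball $B$ of radius $r$ we have $|u-\overline u_B|\le Cr^s\nabla^su$, so also $u\in L^{\tilde p}_{loc}(V)$.

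\emph{Step 3: general data.}
We argue as in \cite[Section 7]{N1}. If $f\in L^{\tilde p_\star}(\Omega\cap V)$, then by (S2) its zero extension equals $L_1g+g$ with $g\in H^{s,\tilde p}(\R^n)$. By (S1) and Step 2, this settles the case $b=0$ for every exponent in $(2,p]$. For general $b$, suppose that $u\in L^\rho_{loc}(U)$ with $2\le\rho<\tilde p$, and put $1/\rho_1=\max\{1/\tilde p,1/\rho-s/n\}$. The right-hand side $f-bu$ is $\rho_1$-admissible, so $u,\nabla^su\in L^{\rho_1}_{loc}(U)$. Starting from $\rho=2$, we reach $\tilde p$ in finitely many steps.
\end{proof}

\subsection{A necessary condition}

\begin{prop}\label{nec}
If $H^{s,p}$ regularity holds in $U$, then the $W^{s,p}$ estimate holds in every $V\Subset U$.
\end{prop}

\begin{proof}
Let $\mathcal X=H_0^s(\Omega\cap U|\R^n)$. For $q\ge2$ and $F\in H^{-s,q}(\R^n)$, let $\mathcal GF\in\mathcal X$ solve $\E_A(\mathcal GF,\varphi)=\langle F,\varphi\rangle$ for all $\varphi\in\mathcal X$. By (S2), $\mathcal G:H^{-s,q}(\R^n)\to\mathcal X$ is bounded.

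Every $F\in H^{-s,p}(\R^n)$ equals $L_1g+g$ with $g\in H^{s,p}(\R^n)$. So the hypothesis and (S1) give $\mathcal GF\in W^{s,p}(V)$. By the closed graph theorem,
\begin{equation}\label{CG}
[\mathcal GF]_{W^{s,q}(V)}\le C\|F\|_{H^{-s,q}(\R^n)}
\end{equation}
for $q=p$. The estimate also holds for $q=2$. It follows for all $q\in[2,p]$ by the Riesz--Thorin theorem, applied to the map
\[
L^q(\R^n)\ni(1-\Delta)^{-s/2}F\longmapsto\frac{\mathcal GF(x)-\mathcal GF(y)}{|x-y|^s}\in L^q\Big(V\times V,\frac{dx\,dy}{|x-y|^n}\Big).
\]

Assume that the $W^{s,\rho}$ estimate holds in $V$ for some $\rho\in[2,p)$, and let $q\in(\rho,p]$ satisfy $1/\rho-1/q<s/n$. Let $v$ be $(A,\Omega)$-harmonic in $B_r(x)\subset V$, and put $u=\eta((\cdot-x)/r)\,v\in\mathcal X$. Rescaling \eqref{comm} shows that $u=\mathcal GF$, where $\langle F,\varphi\rangle=r^{n-2s}\mathcal C_{v_{x,r}}(\varphi_{x,r})$ and $\mathcal C$ is formed with the rescaled coefficient. Lemma \ref{cacc}(ii) gives
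\[
|\langle F,\varphi\rangle|\le Cr^{n/q-s}\|v_{x,r}\|_\omega\|(-\Delta)^{s/2}\varphi\|_{L^{q'}}\le Cr^{n/q-s}\|v_{x,r}\|_\omega\|\varphi\|_{H^{s,q'}}.
\]
By \eqref{CG},
\[
[v_{x,r}]_{W^{s,q}(B_{1/8})}\le r^{s-n/q}[u]_{W^{s,q}(V)}\le C\|v_{x,r}\|_\omega .
\]
The $L^q(B_{1/8})$ norm is controlled by the Sobolev embedding. Thus the $W^{s,q}$ estimate holds in $V$. Starting from Lemma \ref{cacc}(i), we reach $q=p$ in finitely many steps.
\end{proof}

\section{Some Liouville theorems}

For the applications we need the De Giorgi--Nash--Moser estimates, see \cite{Ka}, \cite[Theorems 1.1 and 1.2]{DKP} and \cite{Co}. Their tail terms are controlled by \eqref{tail}. A \emph{subsolution} in $B_1$ is a function $v\in H^s_{loc}(B_1|\R^n)$ with $\E_A(v,\varphi)\le0$ for all $0\le\varphi\in H^s(\R^n)$ compactly supported in $B_1$.

\begin{thm}\label{DG}
Let $A\in\cL_0(\lambda)$. There are $C,\alpha_0>0$, depending only on $n,s,\lambda$, with the following properties. Nonnegative subsolutions in $B_1$ satisfy $\|v\|_{L^\infty(B_{3/4})}\le C\|v\|_\omega$. Functions that are $(A,\R^n)$-harmonic in $B_1$ satisfy $\|v\|_{C^{\alpha_0}(B_{1/2})}\le C\|v\|_\omega$.
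\end{thm}

\subsection{Reduction to one dimension}

\begin{lem}\label{invariance}
Let $A\in\cL_0(\lambda)$ and $h\in\R^n$ satisfy $A(x+h,y+h)=A(x,y)$ a.e. If $w$ is $(A,\R^n)$-harmonic in $\R^n$ and has growth $\alpha\in[0,s)$, then $w(\cdot+h)=w$.
\end{lem}

\begin{proof}
Theorem \ref{DG} gives $|w(x)|\le C(1+|x|)^\alpha$ and $[w]_{C^{\alpha_0}(B_R)}\le CR^{\alpha-\alpha_0}$ for $R\ge1$. If $\alpha<\alpha_0$, then $w$ is constant. Otherwise $w(\cdot+h)-w$ is harmonic and has growth $\alpha-\alpha_0$. Repeating this, we find that some iterated difference of $w$ with step $h$ vanishes. Thus $k\mapsto w(x+kh)$ is a polynomial on $\mathbb Z$. It grows sublinearly, so it is constant.
\end{proof}

Suppose that $A$ is invariant under translations parallel to $\{x_n=0\}$. Let $v(x)=\beta(x_n)$ with $\beta\in H^s_{loc}(\R|\R)$, let $\varphi\in H^s(\R^n)$ have compact support, and put $\phi(t)=\int\varphi(x',t)\,dx'$. Then $\phi\in H^s(\R)$, and Fubini's theorem gives
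\begin{equation}\label{1D}
\E_A(v,\varphi)=\iint_{\R^2}k(t,t')(\beta(t)-\beta(t'))(\phi(t)-\phi(t'))\,dt\,dt'=:\mathfrak e(\beta,\phi),
\end{equation}
where
\[
k(t,t')=\int_{\R^{n-1}}\frac{A((0,t),(y',t'))}{(|y'|^2+(t-t')^2)^{(n+2s)/2}}\,dy'
\]
is comparable to $|t-t'|^{-1-2s}$.

\subsection{Decay at a flat boundary}
The $C^s$ behavior at a flat boundary for the class $\cL_1(\lambda)$ is due to Ros-Oton and Weidner \cite{RW}. We give a short proof of the bound we need, by a translation argument in the spirit of \cite{Sa,BN}.

\begin{lem}\label{barrier}
Let $A\in\cL_1(\lambda)$, $0<\delta\le1/4$ and $|\nu|=1$. Let $w\ge0$ be a subsolution in $B_1$ that vanishes a.e.\ in $B_1\cap\{y\cdot\nu<-\delta\}$. Then $\|w_{0,\delta}\|_\omega\le C_*\delta^s\|w\|_\omega$, where $C_*=C_*(n,s,\lambda)$.
\end{lem}

\begin{proof}
We may assume that $\nu=e_n$ and $\|w\|_\omega=1$. The form $\mathfrak e$ in \eqref{1D} is translation invariant. Write $\mathfrak e(\beta)=\mathfrak e(\beta,\beta)$.

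\emph{Step 1: a one-dimensional barrier.}
For a bounded interval $I$, let $\beta_I\in H_0^s(I|\R)$ solve $\mathfrak e(\beta_I,\phi)=\int\phi$ for all $\phi\in H_0^s(I|\R)$. Testing with the negative part shows that $\beta_I\ge0$. Put $J(|I|)=\mathfrak e(\beta_I)$. For $I\subset I'$ we have $\mathfrak e(\beta_{I'},\beta_I)=\int\beta_I=J(|I|)$, and hence
\[
\mathfrak e(\beta_{I'}-\beta_I)=J(|I'|)-J(|I|).
\]
So $J$ is nondecreasing, and $J(3)\le C$ by the Poincar\'e inequality. By the weak $(1,1)$ maximal inequality for the measure $dJ$ on $(0,3)$, there is $\ell\in(1,2)$ with $J(\ell+h)-J(\ell)\le Ch$ for all $h\in(0,1)$.

Let $\beta=\beta_{(0,\ell)}$. Comparing both $\beta$ and $\beta(\cdot-h)=\beta_{(h,\ell+h)}$ with $\beta_{(0,\ell+h)}$ gives $\mathfrak e(\beta-\beta(\cdot-h))\le Ch$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\int_{1\le h|\xi|\le2}|\hat\beta|^2\,d\xi\le Ch^{1+2s},\qquad\int_{1\le h|\xi|\le2}|\hat\beta|\,d\xi\le Ch^s\qquad(0<h<1).
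\]
Also $|\hat\beta|\le C$. Summing over dyadic $h$, we get
\[
|\beta(t)-\beta(t')|\le C\int\min\{1,|\xi||t-t'|\}|\hat\beta(\xi)|\,d\xi\le C|t-t'|^s.
\]
In particular $\beta(t)\le C|t|^s$.

\emph{Step 2: comparison.}
By Theorem \ref{DG}, $w\le C_0$ in $B_{3/4}$. Take smooth functions $0\le\chi,\psi\le1$ such that $\chi=1$ in $B_{5/8}$, $\operatorname{supp}\chi\subset B_{3/4}$, $\psi=0$ in $B_{1/4}$, and $\psi=1$ outside $B_{1/2}$. By \eqref{tail}, $L_A(\chi w)\le C$ weakly in $B_{1/2}$. Since $A(x,y)=a(x-y)$ with $a$ even, $|L_A\psi|\le C$. By \eqref{1D}, for large $C_1$ the function
\[
\Psi(y)=C_1\beta(y_n+\delta)+C_0\psi(y)
\]
satisfies $L_A\Psi\ge L_A(\chi w)$ weakly in $O=B_{1/2}\cap\{y_n>-\delta\}$. Moreover, $\Psi\ge\chi w$ outside $O$. Testing with $(\chi w-\Psi)_+$ shows that $\chi w\le\Psi$. Therefore $w(y)\le C(\delta+|y|)^s$ in $B_{1/4}$, and
\[
\|w_{0,\delta}\|_\omega^2\le C\delta^{2s}\int(1+|y|)^{2s}\,d\omega(y)+C\delta^{3s}\|w\|_\omega^2\le C\delta^{2s}.\qedhere
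\]
\end{proof}

\subsection{A flat interface}
We use the Mellin transform as in Kondrat'ev's theory \cite{Ko}. For an explicit exponent in a local--nonlocal transmission problem, see \cite{Kr}. With the notation of Theorem \ref{T4}, let $\Theta=P_+P_--1$. Since $S(s)=0$ and $T(s)=1/\kappa_s$,
\[
\Theta(s)=\kappa_s^{-2}(a_+-1)(a_--1)-1 .
\]
Note also that $\kappa_s=s\int_0^1(t(1-t))^{s-1}\,dt\ge1$.

\begin{lem}\label{zeros}
The zeros of $\Theta$ in the strip $0<\Re z<s$ are simple. They are $2s-1$, if $s>1/2$, and one real number $z_*\in(\max\{0,2s-1\},s)$, if $\Theta(s)>0$.
\end{lem}

\begin{proof}
The entire functions $S,T$ are real on $\R$, invariant under $z\mapsto2s-1-z$, and equal to $1$ at $z=0$. Hence $\Theta$ vanishes at $0$ and $2s-1$, to second order at least if these coincide. By Stirling's formula, $T/S\to0$ as $|\Im z|\to\infty$ in vertical strips, so that $\Theta\sim a_+a_-S^2$ there.

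For $z=s+iy$ with $y>0$,
\[
\Im S=-\frac{\sinh\pi y}{\sin\pi s},\qquad\Im T=-\frac{y\,\Gamma(2s)}{|\Gamma(1+s+iy)|^2}.
\]
Use $|\Gamma(1+iy)|^2=\pi y/\sinh\pi y$ and $|\Gamma(x+iy)|^2=\Gamma(x)^2\prod_{k\ge0}(1+y^2/(x+k)^2)^{-1}$ to get
\[
\frac{\Im S}{\Im T}=\frac{\pi}{\Gamma(2s)\sin\pi s}\Big|\frac{\Gamma(1+s+iy)}{\Gamma(1+iy)}\Big|^2\ge\frac{\pi\Gamma(1+s)^2}{\Gamma(2s)\sin\pi s}=\frac{\pi s}{\sin\pi s}\,\kappa_s\ge1 .
\]
Thus $\Im P_\pm=\Im T+a_\pm(\Im S-\Im T)<0$. Both factors of $\Theta=P_+(P_--1/P_+)$ therefore lie in the open lower half-plane. So $\Theta(s+iy)$ has a continuous argument in $(-2\pi,0)$, which tends to $-\pi$ as $y\to\infty$.

Suppose that $\Theta(s)\ne0$, and let $\theta_0\in[-2\pi,0]$ be the limit of this argument as $y\to0$. Apply the argument principle to tall rectangles in the strip $s-1\le\Re z\le s$. By the symmetries of $\Theta$, in the limit each vertical side contributes $2(-\pi-\theta_0)$. Each horizontal side contributes $2\pi$, as it does for $S^2$. So the open strip contains $-2\theta_0/\pi$ zeros, counted with multiplicity.

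If $\Theta(s)<0$, this number is $2$. If $\Theta(s)=0$, there are at most $2$ zeros in the open strip, by Hurwitz's theorem and a perturbation of $a_\pm$. In both cases the zeros are $0$ and $2s-1$.

If $\Theta(s)>0$, there are at most $4$ zeros. In this case $a_\pm>1$, because $\kappa_s\ge1$. Then $P_+=1$ at $\max\{0,2s-1\}$ and $P_+(s)<0$. So $P_+$ vanishes at a point in between, where $\Theta=-1$. Hence $\Theta$ has a zero $z_*\in(\max\{0,2s-1\},s)$, and the four zeros are $0$, $2s-1$, $z_*$ and $2s-1-z_*<0$.
\end{proof}

Put $w_z(t)=t_+^z+P_+(z)t_-^z$, where $t_\pm=\max\{\pm t,0\}$.

\begin{prop}\label{twophase}
Let $A$ be as in Theorem \ref{T4} with $\Sigma_+=\{x_n>0\}$. The $(A,\R^n)$-harmonic functions in $\R^n$ of growth less than $s$ are the constants if $\Theta(s)\le0$, and the functions $c_0+c_1w_{z_*}(x_n)$ if $\Theta(s)>0$.
\end{prop}

\begin{proof}
By Lemma \ref{invariance} and \eqref{1D}, it suffices to consider functions of one variable and the corresponding two-phase operator $L$ on $\R$. For $-1<\Re z<2s$, let $\mathrm B(z)=1/(2sT(z))$. We have the classical identities
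\[
\int_0^\infty\frac{y^z\,dy}{(1+y)^{1+2s}}=\mathrm B(z),\qquad \mathrm{p.v.}\int_\R\frac{1-y_+^z}{|1-y|^{1+2s}}\,dy=\mathrm B(z)S(z).
\]
The second follows from beta integrals and the reflection formula if $s<1/2$, and by analytic continuation in general. Identify a function $w$ on $\R\setminus\{0\}$ with $W(\tau)=(w(e^\tau),w(-e^\tau))$, and let $\mathcal K$ be the operator corresponding to $w\mapsto\frac12|t|^{2s}Lw$. The identities give, for $c\in\mathbb C^2$,
\[
\mathcal K(e^{z\tau}c)=e^{z\tau}\mathbf M(z)c,\qquad\mathbf M(z)=\mathrm B(z)\begin{pmatrix}P_+(z)&-1\\-1&P_-(z)\end{pmatrix},\qquad\det\mathbf M=\mathrm B^2\Theta .
\]
By Stirling's formula, as $|\Im z|\to\infty$ the matrix $\mathbf M$ grows polynomially and $\mathbf M^{-1}$ stays bounded. At a zero $z$ of $\Theta$, the kernel of $\mathbf M(z)$ is spanned by $(1,P_+(z))$.

\emph{Homogeneous solutions.}
If $z\in(0,s)$ is a zero of $\Theta$, then $z>s-\frac12$. So $w_z\in H^s_{loc}(\R|\R)$, and $Lw_z=0$ away from the origin. For $z=z_*$, the distribution $Lw_z$ is supported at the origin and homogeneous of degree $z_*-2s>-1$. It therefore vanishes, and $w_{z_*}$ is a solution on $\R$. If $s>1/2$, then $w_{2s-1}=|t|^{2s-1}$ is not a solution, since $\mathfrak e(w_{2s-1},(1-w_{2s-1})_+)<0$.

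\emph{General solutions.}
Let $w$ be a solution of growth less than $s$ with $w(0)=0$. By Theorem \ref{DG},
\[
|w(t)|\le C\max\{|t|^{\alpha_1},|t|^{\alpha_2}\}\qquad\text{for some }0<\alpha_1<\alpha_2<s.
\]
Dilations of solutions are solutions, so mollifying $W$ in $\tau$ gives again a solution. The asserted solution space is finite dimensional, so it suffices to treat these mollifications. Thus we may assume that all derivatives of $W$ obey the same bound as $W$, and that $\mathcal KW=0$ pointwise.

Choose $\beta_1\in(0,\alpha_1)$ and $\beta_2\in(\alpha_2,s)$ that are not zeros of $\Theta$. With a smooth cutoff, write $W=W_1+W_2$, where $W_1=0$ for $\tau>1$ and $W_2=0$ for $\tau<0$. Then $W_i\in e^{\beta_i\tau}\mathscr S$, where $\mathscr S$ is the Schwartz class. By Fourier inversion, $\mathcal K$ preserves $e^{\beta_i\tau}\mathscr S$ and multiplies the transform $\hat W_i(z)=\int e^{-z\tau}W_i\,d\tau$ by $\mathbf M(z)$ on the line $\Re z=\beta_i$. The function $H=\mathcal KW_1=-\mathcal KW_2$ lies in both spaces. So $\hat H$ is holomorphic and rapidly decreasing between the two lines, and
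\[
W(\tau)=\frac1{2\pi i}\Big(\int_{\Re z=\beta_1}-\int_{\Re z=\beta_2}\Big)e^{z\tau}\mathbf M(z)^{-1}\hat H(z)\,dz .
\]
By Lemma \ref{zeros} the poles are simple, so each residue lies in the kernel of $\mathbf M$ at that pole. Hence $w$ is a linear combination of the $w_z$ with $z\in(0,s)$ and $\Theta(z)=0$. By the discussion of homogeneous solutions, $w_{2s-1}$ cannot occur.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{nec} gives (i)$\Rightarrow$(iii). Proposition \ref{blowup} gives (ii)$\Rightarrow$(iv). Lemma \ref{Z}(i) and Proposition \ref{suff} give (iv)$\Rightarrow$(i).

It remains to prove (iii)$\Rightarrow$(ii). Let $w$ be a tangent solution at $x_0\in V\Subset U$, let $R>0$, and take $w_j$ from Lemma \ref{approx}. For large $j$ we have $(w_j)_{0,R}\in\cS(V)$. So the $w_j$ are bounded in $W^{s,p}(B_{R/2})$, and $w\in W^{s,p}(B_{R/2})$ by Fatou's lemma.
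\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The implication (i)$\Rightarrow$(ii) follows from Proposition \ref{nec} and the embedding $W^{s,p}(B_{1/2})\hookrightarrow C^{s-n/p}(B_{1/2})$ for $p>n/s$.

Assume (ii), and fix $V\Subset U$. By Lemma \ref{Z}(ii), property (Z) holds in $V$. Lemma \ref{L2} gives the $W^{s+\varepsilon/2,2}$ estimate in $V$ for some $\varepsilon>0$. Given $p>2$, choose $\alpha\in(0,s)$ with $(s-\alpha)(p-2)<\varepsilon$, and define $t\in(s,1)$ by $tp=2s+\varepsilon+\alpha(p-2)$. For $v\in\cS(V)$,
\[
[v]_{W^{t,p}(B_{1/2})}^p\le[v]_{C^\alpha(B_{1/2})}^{p-2}[v]_{W^{s+\varepsilon/2,2}(B_{1/2})}^2\le C\|v\|_\omega^p .
\]
Thus the $W^{t,p}$ estimate holds in $V$, and Proposition \ref{suff} gives (i).

Now assume \eqref{dens}. Then (iii)$\Rightarrow$(i) follows from Theorem \ref{T1}. Finally, assume (ii), let $w$ be a tangent solution of growth $\alpha$, and let $\alpha<\beta<s$. Lemma \ref{approx} and the $C^\beta$ estimate give
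\[
[w]_{C^\beta(B_{R/2})}\le CR^{-\beta}\|w_{0,R}\|_\omega\le CR^{\alpha-\beta}\qquad(R\ge1),
\]
with $C$ independent of $R$. Hence $w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $U=\R^n$ and $\delta\le1/4$. Flatness implies \eqref{dens} with $\vartheta=\vartheta(n)$. Let $V$ be any ball of radius $r_0$. By Lemmas \ref{Z}(i) and \ref{L2}, the exponent $\alpha<s$ in Proposition \ref{blowup} then depends only on $n,s,\lambda,p$. Choose $\delta$ so that $C_*\delta^{s-\alpha}\le1/2$, with $C_*$ from Lemma \ref{barrier}.

We claim that every tangent solution $w$ of growth $\alpha$ is constant. This is trivial if $\Omega_\infty=\emptyset$, and it follows from Lemma \ref{invariance} if $\Omega_\infty=\R^n$. Otherwise pick $z\in\partial\Omega_\infty$. This point is a limit of points of $\partial\Omega_j$. So for every $R>0$ there is a unit vector $\nu$ such that $w=0$ a.e.\ in $B_R(z)\cap\{(y-z)\cdot\nu<-\delta R\}$.

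The function $|w|$ is a subsolution in every ball. To see this, let $\zeta(t)=\sqrt{t^2+\tau^2}$ with $\tau>0$, and let $0\le\varphi\in C_c^\infty(\R^n)$. Then $\zeta'(w)\varphi$ vanishes outside $\Omega_\infty$, and convexity gives
\[
\E_{A_\infty}(\zeta(w),\varphi)\le\E_{A_\infty}(w,\zeta'(w)\varphi)=0 .
\]
Now let $\tau\to0$, and pass to general test functions by mollification. Lemma \ref{barrier} yields $\|w_{z,R}\|_\omega\le C_*\delta^s\|w_{z,R/\delta}\|_\omega$ for all $R>0$. So the finite number $\sup_{R\ge1}R^{-\alpha}\|w_{z,R}\|_\omega$ is at most half of itself, and $w=0$. This proves the claim.

By Propositions \ref{blowup} and \ref{suff}, $H^{s,q}$ regularity holds in $\R^n$ for all $q\in(2,p]$. The function $u-h$ solves \eqref{eq} with the additional $p$-admissible terms $-L_Ah-bh$. It has compact support, so $u-h\in H^{s,p}(\R^n)$ by (S1).

In the same way, the operator $\mathcal G$ from the proof of Proposition \ref{nec} maps $H^{-s,q}(\R^n)$ into $H^{s,q}(\R^n)$ for $q\in[2,p]$. It is bounded by the closed graph theorem. For $F\in H^{-s}\cap H^{-s,q'}$ and a Schwartz function $F_1$, symmetry gives
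\[
|\langle F_1,\mathcal GF\rangle|=|\langle F,\mathcal GF_1\rangle|\le C\|F\|_{H^{-s,q'}}\|F_1\|_{H^{-s,q}} .
\]
This proves the estimate for the exponents in $[p',2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Along subsequences, the rescalings of $\Sigma_+$ converge in $L^1_{loc}$ to $\emptyset$, to $\R^n$, or to a half-space, and the last case occurs at the points of $\Omega\cap\partial\Sigma_+$. So each $A_\infty$ is either constant or, up to a rigid motion, the coefficient in Proposition \ref{twophase}.

If $\Theta(s)\le0$, all tangent solutions are constant by Lemma \ref{invariance} and Proposition \ref{twophase}. If $\Theta(s)>0$, the nonconstant ones are the functions $c_0+c_1w_{z_*}(x_n)$ with $c_1\ne0$, up to rigid motions. By homogeneity, the region $2^{-k-1}<\max\{|t|,|t'|\}\le2^{-k}$ contributes $c\,2^{-k(1-(s-z_*)p)}$ to $[w_{z_*}]^p_{W^{s,p}(-1,1)}$, where $0<c<\infty$. So these functions lie in $W^{s,p}_{loc}(\R^n)$ if and only if $(s-z_*)p<1$. Theorem \ref{T1} and Lemma \ref{zeros} complete the proof.
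\end{proof}

\begin{remarkb}
For the interior problem, Theorems \ref{T1} and \ref{T2} need no assumption beyond $A\in\cL_0(\lambda)$. At a boundary that violates \eqref{dens}, we have characterized only the validity of $H^{s,p}$ regularity for all $p$ at once. For a single exponent, Propositions \ref{suff} and \ref{nec} still give a sufficient and a necessary condition there, but we do not claim that they coincide.
\end{remarkb}

\end{document}
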